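# A short proof that long even holes can be detected in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole is an induced cycle with four or more vertices. Cook and Seymour proved that, for each fixed $\ell\ge4$, one can decide in polynomial time whether a graph has an even hole of length at least $\ell$. Their proofs first search for several auxiliary configurations, using the three-in-a-tree algorithm and a separate algorithm for near-prisms. We give a short, self-contained proof that searches for none of these. The only subroutine is Dijkstra's algorithm, and the hole returned is a shortest one.

## 1 Introduction

### 1.1 Definitions

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. The *length* $\|A\|$ of a path or cycle $A$ is its number of edges. For a path $P$, we write $P^*$ for its set of interior vertices and $u\text{-}P\text{-}v$ for its subpath from $u$ to $v$. Paths may have length zero. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A *theta* is the union of three induced paths that join the same two nonadjacent vertices and have pairwise anticomplete interiors.

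Fix an integer $\ell\ge4$, and call a path or hole *long* if its length is at least $\ell$.

Number the edges of the input graph $G$, and give the $i$th edge weight $1+2^{-i}$. Subgraphs inherit these weights, and *lighter* refers to total weight. Different edge sets have different weights, and a set with fewer edges is always lighter.

A *geodesic* of an induced subgraph $F$ is a path that is the lightest path of $F$ between its ends. Geodesics are shortest paths, and hence induced, and their subpaths are geodesics. A geodesic is determined by $F$ and its ends. Dijkstra's algorithm finds it with $O(|G|^2)$ additions and comparisons of $O(|G|^2)$-bit numbers, so in time $O(|G|^4)$.

### 1.2 Technical Overview

We prove the following.

**Theorem 1.1.** *For every fixed integer $\ell\ge4$, some algorithm meets these specifications.*

- **Input:** *Any graph $G$.*
- **Output:** *A shortest even hole of length at least $\ell$ in $G$, or a report that there is none.*
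- **Running time:** $O(|G|^{17\ell+45})$.

Since $17\ell+45<108\ell-22$, this implies Theorem 2.1.1 of Cook's thesis [8], which solves the decision problem in time $O(|G|^{108\ell-22})$. The structure theorem in Chapter 3 of [8] is an independent result and is not treated here.

Let $C$ be the lightest long even hole. We aim to rebuild $C$ from a bounded number of geodesics. There are two obstacles: *major* vertices, whose neighbors in $C$ are spread out, and *links*, which are light paths across $C$ attached only close to their ends.

- A link has few attachments, so we can delete its neighborhood while sparing $C$. A parity count shows that this is needed at most twice (Section 2).
- If there are no major vertices, then geodesics give either $C$ or a link (Section 3).
- If there are major vertices, then geodesics give either a link or a path of $C$ in which every major vertex has a neighbor. Given that path, we can delete all the major vertices (Section 4).

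### 1.3 Related Work

Conforti, Cornuéjols, Kapoor and Vušković [7] first detected even holes in polynomial time. Chudnovsky, Scott and Seymour [4] did so for long odd holes, and Cook and Seymour [8, 9] for long even holes. The journal version [9] improves on the thesis and runs in time $O(|G|^{9\ell+3})$ for even $\ell$, which is faster than our algorithm.

Our gain over [9] is in the proof. Both [8] and [9] first exclude long jewels, long thetas, long ban-the-bombs and long near-prisms. Two of these tests rest on the three-in-a-tree theorem [6], and the near-prism test needs a cleaning argument of its own that takes three sections of [9]. All four tests disappear here. As a by-product we find a shortest long even hole, which for $\ell=4$ was done by Cheong and Lu [1].

We borrow the following ideas, though we prove everything we use.

- For $\ell=4$, Chudnovsky, Kawarabayashi and Seymour [3] remove shortcuts of length less than $\|C\|/4$ instead of testing for prisms. Their analysis of a minimal shortcut, also used in [1], is the model for Section 3. Lemma 2.1 is a form of the parity argument used there and for the jewels of [2].
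- Cleaning by means of a longest gap is due to Chudnovsky, Scott, Seymour and Spirkl [5].
- Lemmas 4.3 and 4.4 adapt Lemmas 2.5.2 and 2.5.3 of [8], and the tie-breaking weights are those of [9].

Three points allow us to drop the preliminary tests. One parity lemma bounds the number of links met in the whole algorithm (Lemma 2.3). The thetas that arise in cleaning are small enough to contradict the choice of $C$ (Lemma 4.1). Finally, a failure to recover the longest gap produces a link (Lemma 4.5).

## 2 Shortcuts and links

In Sections 2–4, $C$ is the lightest long even hole of $G$, and we assume that $\|C\|>4\ell$. Hence:

> (1) *Every long hole lighter than $C$ is odd.*
>
> (2) *$\lceil\|C\|/5\rceil<\|C\|/4$, because $\|C\|\ge17$.*

We write $d_C$ for distance in $C$. A vertex outside $C$ is *major* if it has neighbors $u,v\in V(C)$ with $d_C(u,v)\ge3$.

For $c\in V(C)$, the *zone* $Z(c)$ is the path of $C$ with $2\ell+3$ vertices and middle vertex $c$. A vertex of $G$ is *near* $c$ if it has a neighbor in $Z(c)^*$, that is, a neighbor $v\in V(C)$ with $d_C(c,v)\le\ell$. The vertices of $C$ near $c$ are exactly those of $Z(c)$.

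**Lemma 2.1.** *Let $H$ be a hole lighter than $C$, and let $P$ be a path of both $C$ and $H$. Let $X$ consist of $V(C\cup H)\setminus V(P)$ and the first $\ell$ vertices of $P$ (all of them, if there are fewer). Let $F$ be an induced subgraph containing $P$ such that $V(F)\setminus V(P)$ is anticomplete to $X$. Then $P$ is a geodesic of $F$.*

*Proof.* The path $P$ is induced, since otherwise $C=G[V(P)]=H$. Suppose that the geodesic $P'$ of $F$ between the ends of $P$ differs from $P$. It cannot leave $P$ at any of the first $\ell$ vertices, so $P'$ is long, and so is $P$. Replacing $P$ by $P'$ turns $C$ and $H$ into holes $C'$ and $H'$. Each of $H,C',H'$ is long and lighter than $C$, and hence odd. This contradicts $\|C\|+\|H'\|=\|C'\|+\|H\|$. ∎

A *shortcut* is an induced path $Q=u\text{-}q_1\text{-}\cdots\text{-}q_k\text{-}v$, with $k\ge1$, such that

- $V(Q)\cap V(C)=\{u,v\}$ and $\|Q\|<\|C\|/4$; and
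- $Q$ is lighter than both $uv$-paths of $C$, which we call its *sides*.

In particular, $d_C(u,v)\ge k+1$. A side $L$, read from $u$ to $v$, is *free* if every edge between $Q^*$ and $V(L)$ joins $q_1$ to one of the first three vertices of $L$, or $q_k$ to one of the last three. A *link* is a shortcut with both sides free.

Suppose that $L$ is free and $\|L\|\ge2\ell$. Let $a$ be the last neighbor of $q_1$ among the first three vertices of $L$, and let $b$ be the first neighbor of $q_k$ among the last three. We write $H(Q,L)$ for the hole $a\text{-}q_1\text{-}\cdots\text{-}q_k\text{-}b\text{-}L\text{-}a$.

**Lemma 2.2.** *Let $L$ be a side of a shortcut $Q$, with notation as above.*

(a) *If $Q^*$ contains no major vertex, and no $q_i$ with $1<i<k$ has a neighbor in $L$, then $L$ is free.*

(b) *If $L$ is free and $\|L\|\ge2\ell$, then $H(Q,L)$ is lighter than $C$ and odd.*

*Proof.* For (a), a neighbor $c$ of $q_1$ in $L$ satisfies $d_C(u,c)\le2$. Since $d_C(u,v)\ge k+1$, either $c$ is among the first three vertices of $L$, or $k=1$ and $c=v$. The argument for $q_k$ is symmetric.

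For (b), the hole $H(Q,L)$ either equals the cycle $Q\cup L$ or has fewer edges, so it is lighter than $C$. Its length is at least $2\ell-2\ge\ell$, so it is odd by (1). ∎

A link $Q'$ *avoids* a link $Q$ if the interior of $Q'$ is anticomplete to $Q^*$ and contains no vertex near an end of $Q$.

**Lemma 2.3.** *There are no links $Q_1,Q_2,Q_3$ such that $Q_j$ avoids $Q_i$ whenever $i<j$.*

*Proof.* Let $Q$ and $Q'$ be links with ends $u,v$ and $u',v'$, where $Q'$ avoids $Q$. An *attachment* of a link is a vertex of $C$ with a neighbor in the interior of the link. The attachments of $Q$ are within distance two of $u$ or $v$ in $C$, and those of $Q'$ are at distance more than $\ell$ from both. Therefore:

> (3) *In $C$, each attachment of $Q$ is at distance at least $\ell-1$ from each attachment of $Q'$.*

Next we show that the two links cross.

> (4) *The vertices $u',v'$ lie on different sides of $Q$.*

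Suppose that both lie on a side $L$ of $Q$. Then $u,v$ both lie on a side $L'$ of $Q'$, and $L,L'$ have length more than $2\ell$. Each of $H=H(Q,L)$ and $H'=H(Q',L')$ arises from $C$ by replacing a path that contains all attachments of the corresponding link. By (3), the two replaced paths are separated by at least $\ell-1$ edges in each direction around $C$. So making both replacements gives a long hole. By Lemma 2.2(b), each replacement lowers the weight and changes the parity. The new hole is thus even and lighter than $C$, contrary to (1). So (4) holds.

By (4), all sides of $Q$ and $Q'$ have length more than $2\ell$. The *foot* of such a link at one of its ends is the shortest path of $C$ containing all its attachments within distance two of that end.

> (5) *The two feet of $Q$ have the same parity, and the two feet of $Q'$ have the other parity.*

By (3) and (4), the feet at $u,u',v,v'$ are disjoint and occur in this order on $C$. Let their lengths be $i,i',j,j'$. Let $A_1,A_2,A_3,A_4$ be the paths of $C$ between consecutive feet, starting from the foot at $u$, and let $a_1,a_2,a_3,a_4$ be their lengths. Put $q=\|Q\|$ and $q'=\|Q'\|$. By Lemma 2.2(b), the four numbers

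$$q+a_1+i'+a_2,\qquad q+a_3+j'+a_4,\qquad q'+a_2+j+a_3,\qquad q'+a_4+i+a_1$$

are odd. The first two sum to $2q+\|C\|-i-j$, so $i\equiv j\pmod2$. Likewise $i'\equiv j'\pmod 2$.

The interiors of $Q$ and $Q'$ form a hole with $A_1,A_3$, and another with $A_2,A_4$. Both are long by (3). Their lengths are

$$q+q'+a_1+a_3\qquad\text{and}\qquad q+q'+a_2+a_4 .$$

Adding the first odd number above to the third, and to the fourth, shows that both lengths have the parity of $i+i'$. The lengths sum to less than $2\|C\|$, since $q,q'<\|C\|/4$. So one of these holes is shorter than $C$, and $i+i'$ is odd by (1). So (5) holds.

By (5), the feet of $Q_1,Q_2,Q_3$ would have three different parities, which is impossible. ∎

## 3 Detecting a clean lightest long even hole

An induced subgraph $F$ *exposes* a link $Q$ if $Q^*$ induces a geodesic of $F$. In that case $Q^*$ can be computed from $F$ and two vertices. As usual, to *guess* an object means to try all possibilities for it.

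**Lemma 3.1.** *Let $F$ be an induced subgraph that contains $C$, contains no major vertex, and exposes no link. Given $F$ and at most $\ell+7$ correctly guessed vertices, we can compute $C$ in time $O(|G|^4)$.*

*Proof.* Suppose first that every path of $C$ of length less than $\|C\|/4$ is a geodesic of $F$. By (2), $C$ is a concatenation of five geodesics, and we guess their ends.

Otherwise, some geodesic of $F$ of length less than $\|C\|/4$ has both ends in $C$ and is not a path of $C$. Let $Q=u\text{-}q_1\text{-}\cdots\text{-}q_k\text{-}v$ be the lightest such geodesic. We have $k\ge1$ since $C$ is induced. No $q_i$ lies in $C$, since otherwise $u\text{-}Q\text{-}q_i$ and $q_i\text{-}Q\text{-}v$ would both be paths of $C$. So $Q$ is a shortcut.

> (6) *If a side of $Q$ contains a neighbor $c$ of some $q_i$ with $1<i<k$, then $c$ divides that side into two geodesics of $F$, and the side has length less than $\|C\|/2$.*

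The geodesic of $F$ from $u$ to $c$ has length at most $i+1\le k$. By the choice of $Q$ it is a path of $C$, and it misses $v$ because $d_C(u,v)>k$. Symmetrically, the geodesic from $c$ to $v$ is a path of $C$ of length at most $k$ that misses $u$. Their union is the side in question, and $2k<\|C\|/2$. So (6) holds.

Since $F$ exposes no link, some side $M$ of $Q$ is not free. By Lemma 2.2(a), statement (6) applies to $M$, with some vertex $c$. The other side $L$ then has length more than $\|C\|/2>2\ell$. By (6) and Lemma 2.2(a), $L$ is free.

Guess $c$, the first $\ell+3$ vertices of $L$, and the last three vertices of $L$. These include $u$ and $v$, so we can compute $Q$ and $M$. Let $H=H(Q,L)$, and let $P$ be the path that $H$ shares with $C$. It is obtained from $L$ by removing at most two vertices from each end, and we can tell which.

Thus we know the set $X$ of Lemma 2.1. The only vertices of $P$ that lie in $X$ or have a neighbor in $X$ are its first $\ell+1$ vertices and its last, and we know these too. Delete from $F$ every other vertex that lies in $X$ or has a neighbor in $X$. By Lemma 2.1, $P$ is a geodesic of what remains. So we can compute $P$, and with it $C$. ∎

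## 4 Cleaning a lightest long even hole

We start with two quick observations.

**Lemma 4.1.** *A theta in $G$ with at least two long paths has more than $|C|$ vertices.*

*Proof.* Two of its three paths have the same parity. They form a long even hole, which has at least $|C|$ vertices and omits a vertex of the theta. ∎

**Lemma 4.2.** *Suppose that no link has length two, and let $x$ be major. Then no two edges of $C$ cover all the neighbors of $x$ in $C$.*

*Proof.* Suppose that two edges do, and take neighbors $u,v$ of $x$ with $d_C(u,v)\ge3$. One edge contains $u$ and the other contains $v$. So every neighbor of $x$ in $C$ is equal or adjacent to $u$ or $v$, and $u\text{-}x\text{-}v$ is a link, a contradiction. ∎

For a major vertex $x$, an *$x$-gap* is a path $P$ of $C$ of positive length whose ends are adjacent to $x$ and whose interior vertices are not. The other path of $C$ with the same ends contains all neighbors of $x$ in $C$, so it has length at least three. Hence, if $\|P\|\ge2$, then $V(P)\cup\{x\}$ induces a hole shorter than $C$. We denote this hole by $P+x$.

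**Lemma 4.3.** *Suppose that no link has length two. Let $x,y$ be distinct nonadjacent major vertices, and let $P$ be an $x$-gap with ends $a,b$. If $y$ has a neighbor in $P$ and is near neither $a$ nor $b$, then $y$ has exactly two neighbors in $P$, and they are adjacent.*

*Proof.* Let $B$ be the path formed by the vertices of $C$ that are anticomplete to $V(P)$. By Lemma 4.2, $x$ has a neighbor in $B$.

Suppose that all neighbors of $y$ in $C$ lie in $P$. Then Lemma 2.1, with $H=P+x$, shows that $P$ is a geodesic of $G[V(P)\cup\{y\}]$. This is false because $y$ is major. So $y$ has a neighbor in $V(C)\setminus V(P)$, and it lies in $B$ because $y$ is not near $a$ or $b$. Hence there is an induced $xy$-path $T$ with $T^*\subseteq V(B)$.

Let $p$ and $p'$ be the first and last neighbors of $y$ on $P$, read from $a$. If $p=p'$, then the paths

$$x\text{-}a\text{-}P\text{-}p,\qquad x\text{-}b\text{-}P\text{-}p,\qquad x\text{-}T\text{-}y\text{-}p$$

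form a theta. If $p,p'$ are distinct and nonadjacent, then so do

$$x\text{-}a\text{-}P\text{-}p\text{-}y,\qquad x\text{-}b\text{-}P\text{-}p'\text{-}y,\qquad T.$$

In both cases the first two paths are long. The theta uses only $x,y$ from outside $C$, and it omits the two vertices of $C$ between $P$ and $B$. This contradicts Lemma 4.1. So $p,p'$ are adjacent. ∎

**Lemma 4.4.** *Suppose that no link has length two and that some vertex is major. Then there are major vertices $x,y$ (possibly equal), an $x$-gap $P$ with ends $a,b$, and vertices $c,d\in V(C)$ such that:*

(a) *every major vertex has a neighbor in $P$;*

(b) *every major vertex is adjacent to $x$ or $y$, or is near one of $a,b,c,d$; and*

(c) *every neighbor of $x$ or $y$ in $P$ lies in the zone of one of $a,b,c,d$.*

*Proof.* Choose a major vertex $x$ and an $x$-gap $P$ with $\|P\|$ maximum. A major vertex with no neighbor in $P$ would have a longer gap, so (a) holds. Let $S$ be the set of major vertices that are not adjacent to $x$ and are near neither end $a,b$ of $P$. Note that $x\notin S$. If $S$ is empty, take $y=x$, $c=a$ and $d=b$.

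Assume that $S\ne\emptyset$, and let $R$ be the $ab$-path of $C$ other than $P$, read from $a$. By Lemma 4.3, each member of $S$ has exactly two neighbors in $P$, and they are adjacent. Being major, it also has a neighbor in $R^*$. Choose $y\in S$ whose first neighbor $c$ on $R$ is as late as possible. Let $d,d'$ be the neighbors of $y$ in $P$, with $d$ closer to $a$ along $P$. Then (c) holds, and $W=c\text{-}R\text{-}a\text{-}P\text{-}d$ is a $y$-gap.

Suppose that (b) fails. Then some $z\in S$ is not adjacent to $y$ and is near neither $c$ nor $d$; in particular $z\ne y$. By the choice of $y$, the vertex $z$ has a neighbor in $a\text{-}R\text{-}c$. Let $c'$ be the vertex after $c$ on $R$, and let $R'$ be the part of $R$ strictly after $c'$.

> (7) *Both $y$ and $z$ have a neighbor in $R'$.*

The neighbors of $y$ in $V(C)\setminus V(R')$ are covered by the edges $cc'$ and $dd'$. Those of $z$ lie in $P\cup W$, since $z$ is not adjacent to $c'$. By Lemma 4.3, applied to the gaps $P$ and $W$, they too are covered by two edges of $C$. So (7) follows from Lemma 4.2.

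Take three induced $yz$-paths, with interiors in $a\text{-}R\text{-}c$, in $P$, and in $R'$. None uses $a$ or $b$, since neither $y$ nor $z$ is adjacent to these vertices. The interiors are therefore separated on $C$ by $a,b,c'$, and the paths form a theta with fewer than $|C|$ vertices. The first two paths are long, because $z$ is near neither $c$ nor $d$. This contradicts Lemma 4.1. ∎

Deleting the neighbors of $x$ and $y$ may destroy much of $C$ outside $P$. The next lemma shows that we can still recover $P$.

**Lemma 4.5.** *Let $x$ be major, and let $P$ be an $x$-gap with ends $a,b$. Let $F$ be an induced subgraph that contains $P$ and no major vertex. Suppose that no vertex of $V(F)\setminus V(P)$ is adjacent to $x$ or is near $a$ or $b$. Then either $P$ is a concatenation of five geodesics of $F$, or $F$ exposes a link.*

*Proof.* We may assume that $\|P\|\ge2$. Put $D=V(C)\setminus V(P)$. Let $F_0$ be the subgraph induced by $V(P)$ and the vertices of $F$ that are anticomplete to $D$. By Lemma 2.1 with $H=P+x$:

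> (8) *Every subpath of $P$ is a geodesic of $F_0$.*

Divide $P$ into five consecutive paths whose lengths differ by at most one. Suppose that one of them, of length $t$, is not a geodesic of $F$. By (2), $t<\|C\|/4$. Name its ends $m,m'$ so that $m$ is one of the four dividing vertices. Then $m$ is at distance at least $t-1$ along $P$ from both $a$ and $b$.

Let $T$ be the geodesic of $F$ from $m$ to $m'$. By (8) it has a vertex outside $F_0$; let $z$ be the first. The two vertices of $D$ with neighbors in $P$ are not in $F$, so no edge of $F$ joins $V(F_0)$ to $D$. Hence $z$ lies outside $C$ and has a neighbor $v\in D$. Since $z$ is not near $a$ or $b$, the vertex $v$ is at distance more than $\ell$ from $P$ in $C$. Since $z$ is not major, it has no neighbor in $P$. In particular, $m\text{-}T\text{-}z$ has length at most $t-2$.

Let $z'$ be the last vertex of $m\text{-}T\text{-}z$ with a neighbor in $P$, and let $u$ be such a neighbor. The vertex $z'$ exists because $m$ has a neighbor in $P$. By its choice, no vertex of $z'\text{-}T\text{-}z$ lies in $P$. Thus

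$$Q=u\text{-}z'\text{-}T\text{-}z\text{-}v$$

is an induced path with interior outside $C$, and $z',z$ are its only interior vertices with neighbors in $C$.

Let $i$ be the length of $m\text{-}T\text{-}z'$. Then $\|Q\|\le t-i$, and (8) gives $d_C(m,u)\le i+1$. Every path of $C$ from $m$ to $v$ passes through $a$ or $b$, so $d_C(m,v)\ge(t-1)+(\ell+1)$. Therefore

$$d_C(u,v)\ge t+\ell-i-1>t-i\ge\|Q\|.$$

So $Q$ is a shortcut, and it is a link by Lemma 2.2(a). Its interior induces a subpath of $T$, so $F$ exposes it. ∎

## 5 The Algorithm

We now assemble these lemmas.

**Theorem 1.1.** *For every fixed integer $\ell\ge4$, some algorithm meets these specifications.*

- **Input:** *Any graph $G$.*
- **Output:** *A shortest even hole of length at least $\ell$ in $G$, or a report that there is none.*
- **Running time:** $O(|G|^{17\ell+45})$.

*Proof.* First examine all sets of at most $4\ell$ vertices. If one induces a long even hole, output a shortest such hole and stop.

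Otherwise, run the procedure below for every sequence of guesses. Check whether each result is a long even hole of $G$, and output the lightest that passes. If none passes, report that there is no long even hole. It suffices to show that, when the lightest long even hole $C$ exists, some run produces it. We describe the run in which every guess is correct. The answer to each question about $C$, such as whether a loop should continue, is also guessed.

We maintain an induced subgraph $G'$ containing $C$, initially $G$. Thus $C$ is always the lightest long even hole of $G'$.

Suppose that we know the interior of a link $Q$, with $Q^*\subseteq V(G')$. To *discard* $Q$, guess the zones of its ends $u,v$. Then delete from $G'$ every vertex outside these two zones that lies in $Q^*$, has a neighbor in $Q^*$, or is near $u$ or $v$. No vertex of $C$ is deleted, and every link discarded later avoids $Q$. By Lemma 2.3:

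> (9) *The correct run discards at most two links in total.*

We abandon any run that attempts a third discard or asks for a path that does not exist. The procedure has five steps.

1. While $G'$ contains a link of length two, guess its middle vertex and discard the link.

2. If $G'$ has no major vertex, go to step 5. Otherwise, apply Lemma 4.4 to $G'$. Guess $x,y$, the zones of $a,b,c,d$, and which vertices of these zones lie in $P$. Obtain $F$ from $G'$ by deleting all vertices outside $P$ that are adjacent to $x$ or $y$ or are near one of $a,b,c,d$. By Lemma 4.4(c), the vertices to be spared lie in the four zones, so we can compute $F$. By Lemma 4.4(b), $F$ has no major vertex. So $x,P,F$ satisfy the hypotheses of Lemma 4.5 in $G$.

3. While $F$ exposes a link, guess the ends of its interior, compute the interior, and discard the link. Delete the same vertices from $F$ as from $G'$; this preserves the hypotheses of Lemma 4.5. When the loop ends, $P$ is a concatenation of five geodesics of $F$. Guess the four dividing vertices and compute $P$.

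4. Delete from $G'$ every vertex that has a neighbor in $P$ and is not in $P\cup Z(a)\cup Z(b)$. This spares $C$. By Lemma 4.4(a), it removes every remaining major vertex.

5. While $G'$ exposes a link, compute its interior as in step 3 and discard the link. Then compute $C$ by applying Lemma 3.1 to $G'$.

By (9), the correct run is never abandoned and its loops terminate, so it produces $C$.

It remains to count the guessed vertices. Each discard uses at most $2+2(2\ell+3)=4\ell+8$, including those that determine the interior of the link. Step 2 uses $2+4(2\ell+3)=8\ell+14$. Apart from discards, step 3 uses four and step 5 uses at most $\ell+7$. The total is at most

$$2(4\ell+8)+(8\ell+14)+4+(\ell+7)=17\ell+41.$$

The other guesses contribute a factor depending only on $\ell$. Each run computes a bounded number of geodesics and takes time $O(|G|^4)$. The whole algorithm therefore takes time $O(|G|^{17\ell+45})$. ∎
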